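\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The binormal flow of a curve with a corner]{The binormal flow of a curve with a corner:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Vega proved that a curve with one corner, and with suitably small curvature elsewhere, generates a unique solution of the binormal flow, regular for positive and for negative times. We give a short proof of this theorem for every angle of the corner, and of its companion on continuation through the singularity. The scattering theory that is needed is proved here too. The main step is to write the parallel frame of the solution as a rotation of the self-similar frame. This rotation solves an ordinary differential equation in the space variable whose coefficient converges in $L^2$ as time goes to zero, which identifies at once the limit curve and its corner. The rate of convergence of the tangent vector then follows by interpolation.
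\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This article is about the binormal flow
\begin{equation}\label{BF}
\chi_t=\chi_x\land\chi_{xx},
\end{equation}
where $\chi(t)$ is a curve in $\R^3$ and $x$ is its arclength. The equation goes back to Da Rios \cite{DaR} and to Arms and Hama \cite{ArHa}, who derived it as an approximate law of motion for vortex filaments. The tangent vector $T=\chi_x$ is then a Schr\"odinger map,
\begin{equation}\label{SM}
T_t=T\land T_{xx}.
\end{equation}
A \emph{parallel frame} of a curve is a pair $(T,N)$ such that $(T,\Re N,\Im N)$ is a positively oriented orthonormal basis and
\begin{equation}\label{frame}
T_x=\Re(\overline\psi N),\qquad N_x=-\psi T.
\end{equation}
Equivalently, $V_x=\Im(\overline\psi N)\land V$ for $V=T,N$. The \emph{filament function} $\psi=N\cdot T_x$ is determined by the curve up to a constant phase. Its modulus is the curvature $c$, and if $c>0$ one can take $\psi=c\,e^{i\int_0^x\tau}$, with $\tau$ the torsion. Through this function Hasimoto \cite{Ha} related \eqref{BF} to the cubic Schr\"odinger equation; see \cite{Ko} for the version with parallel frames.

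The model for a corner is the self-similar solution $\chi_a(t,x)=\sqrt t\,\chi_a(1,x/\sqrt t)$, $a>0$, which has curvature $a/\sqrt t$ and torsion $x/2t$ and is defined up to a rotation. Guti\'errez, Rivas and Vega \cite[Theorem 1]{GRV} showed that, as $t\to0$, $\chi_a(t,x)$ tends to $A^\pm x$ for $\pm x\geq0$, where $A^\pm$ are unit vectors and the angle $\theta$ between $A^+$ and $-A^-$ satisfies
$$\sin\frac\theta2=e^{-\pi a^2/2}.$$
Thus $A^+$ and $A^-$ are linearly independent, and every linearly independent pair of unit vectors occurs, for exactly one $a$. The filament function $\psi_a=a\,e^{ix^2/4t}/\sqrt t$ solves
\begin{equation}\label{NLSpsi}
i\psi_t+\psi_{xx}+\frac12\Big(|\psi|^2-\frac{a^2}t\Big)\psi=0.
\end{equation}
The pseudo-conformal substitution
\begin{equation}\label{pc}
\psi(t,x)=\frac{e^{ix^2/4t}}{\sqrt t}\,(a+\overline u)\Big(\frac1t,\frac xt\Big)
\end{equation}
turns \eqref{NLSpsi}, for $0<t\leq1$, into the following equation for $u(s,y)$, $s\geq1$:
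\begin{equation}\label{NLS}
iu_s+u_{yy}+\frac{a^2}s\,\Re u+\frac1s\,Q(u)=0,\qquad Q(u)=\frac a2u^2+a|u|^2+\frac12|u|^2u.
\end{equation}

Banica and Vega studied the perturbations of $\chi_a$ in a series of four papers. They developed a scattering theory for \eqref{NLS} in \cite{BV1} and \cite{BV2}, described the curve at time zero under weight conditions in \cite{BV3}, and combined these works in \cite{BV4} to solve the initial value problem. Their argument starts from the limits of the frame at $x=\pm\infty$, expands $T$ in a series of iterated oscillatory integrals, and lets $t\to0$ in each term. The corner is then recovered by a separate analysis along self-similar paths. Gu\'erin \cite{Gu} found a more concise proof of existence, which rests on the wave operators of \cite{BV1} and on oscillatory integrals in time. It requires $a$ to be small, $x^{-2}c$ to be in $L^2$, and Sobolev bounds on the curvature and the torsion. For a recent account of the subject we refer to \cite{DMV}.

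Our aim is to prove the results of \cite{BV4} without such restrictions, and without using any result of \cite{BV1,BV2,BV3,BV4}. We first fix some terminology. Let $\hat f(\xi)=\int e^{-iy\xi}f(y)\,dy$ and, for $0<\gamma<\frac14$,
$$\|f\|_{X^\gamma}=\|f\|_{L^2}+\big\||\xi|^{2\gamma}\hat f\big\|_{L^\infty(|\xi|\leq1/2)}.$$
Constants $C$ and smallness thresholds depend only on $a$ and $\gamma$. A curve is \emph{admissible} if it has a filament function $(a+\overline{u_1}(x))e^{ix^2/4}$ with $\|u_1\|_{X^{\gamma}\cap H^4}\leq\eps_1(a,\gamma)$ for some $0<\gamma<\frac14$; the threshold $\eps_1$ is chosen in \S\ref{sscat}. A solution of \eqref{BF} is \emph{regular} on a set of times if $\partial_x^k\chi$ is continuous in $(t,x)$ for $k\leq4$ and the curvature is bounded on compact time intervals. We write $\chi\in\mathcal C([-1,1],Lip)$ if the curves $\chi(t)$ are Lipschitz and depend continuously on $t$ for the uniform distance.

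\begin{theorem}[The initial value problem]\label{ivp}
Let $\chi_0$ be a curve parametrized by arclength, with $\chi_0(0)=0$. Suppose that it is $\mathcal C^4$ for $x\neq0$, or merely that $T_0=\chi_0'$ is locally absolutely continuous there, and that the limits $T_0(0^\pm)=A^\pm$ exist and are linearly independent. Let $\chi_a$ be the self-similar solution with this corner. Assume that for some $0<\gamma<\frac14$ the curvature $c$ of $\chi_0$ is such that
$$\|(1+x^4)c\|_{L^2}+\big\||x|^{2\gamma}c\big\|_{L^\infty(|x|\leq1)}$$
is small. Then there is a unique $\chi\in\mathcal C([-1,1],Lip)$ with $\chi(0)=\chi_0$ which is a regular solution of \eqref{BF} on $[-1,1]\setminus\{0\}$ and for which the curves $\chi(1,x)$ and $\chi(-1,-x)$ are admissible. Moreover:

\smallskip\noindent
i) For $|t|\leq1$ we have $\sup_x|\chi(t,x)-\chi_0(x)|\leq C\sqrt{|t|}$.

\smallskip\noindent
ii) There are $T^{\pm\infty}\in\mathbb S^2$ such that for $|t|\leq1$ and $\pm x>0$,
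$$|\chi(t,x)-\chi_0(x)|\leq C\,\frac{\sqrt{|t|}}{|x|},\qquad|T(t,x)-T^{\pm\infty}|\leq\frac C{|x|}.$$
In particular $\chi(t_1,x)-\chi(t_2,x)$ and $T(t_1,x)-T(t_2,x)$ are $\mathcal O(1/|x|)$ for all $t_1,t_2$.

\smallskip\noindent
iii) For all $\phi\in\mathcal C_0^\infty(\R^2)$, with absolutely convergent integrals,
$$\int_{-1}^1\!\int\chi_t\,\phi\,dx\,dt=\int_{-1}^1\!\int\chi_x\land\chi_{xx}\,\phi\,dx\,dt.$$

\noindent
iv) The tangent vector solves \eqref{SM} for $t\neq0$, and for $x\neq0$
$$|T(t,x)-T_0(x)|\leq C\Big(|t|^{1/6}+\frac{\sqrt{|t|}}{|x|}\Big).$$

\noindent
v) For all $\phi\in\mathcal C_0^\infty(\R^2)$, with absolutely convergent integrals,
$$\int_{-1}^1\!\int T\,\phi_t\,dx\,dt=\int_{-1}^1\!\int T\land T_x\,\phi_x\,dx\,dt+\Big[\int T\phi\,dx\Big]_{t=-1}^{t=1}.$$
\end{theorem}

\begin{theorem}[Continuation through the singularity]\label{cont}
Let $\chi_1$ be a curve with filament function $(a+\overline{u_1}(x))e^{ix^2/4}$, where $u_1$ is small in $X^\gamma\cap H^4$ for some $0<\gamma<\frac14$. Then there is a unique $\chi\in\mathcal C([-1,1],Lip)$ with $\chi(1)=\chi_1$ which is a regular solution of \eqref{BF} on $[-1,1]\setminus\{0\}$ and for which $\chi(-1,-x)$ is admissible. Up to a rotation, $\chi_0=\chi(0)$ has at $x=0$ the corner of $\chi_a(0)$, and i)--v) hold.
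\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{BV4}. The bounds on $T$ in ii) and iv) are slightly better than the bounds $x^{-1/2}$ and $|t|^{1/6^-}$ given there. We have also made the following points explicit.
\begin{itemize}
\item The class $\mathcal C([-1,1],Lip)\cap\mathcal C([-1,1]\setminus\{0\},\mathcal C^4)$ of \cite{BV4} cannot be read with global norms, since $\partial_x^3\chi_a$ is unbounded and $\partial_x\chi_a(0)$ is discontinuous. The only global bound on higher derivatives that we keep is the one on the curvature, and we claim nothing about solutions that violate it. The uniqueness proof in \cite[\S3.5]{BV4} uses more: it takes the filament function of the second solution to be given at all times by \eqref{pc}, with $u$ a small solution of \eqref{NLS}.
\item The orientation is reversed at $t=-1$, where the self-similar torsion is $-x/2$. The boundary term in v) vanishes if $\phi$ is supported in $|t|<1$.
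\item We allow a constant phase in the filament function, and in $X^\gamma$ we use the range $|\xi|\leq\frac12$, which corresponds to $|x|\leq1$, instead of $|\xi|\leq1$. Both choices can only enlarge the uniqueness class.
\end{itemize}

Here is the idea of the proof. Neither $\psi-\psi_a$ nor the normal vector $N_a$ of $\chi_a$ has a limit at $t=0$, because each carries a logarithmic phase. These two phases cancel in
$$\omega=\Im\big((\overline\psi-\overline{\psi_a})N_a\big),$$
so scattering in $L^2$, with no rate, makes $\omega(t)$ converge in $L^2$. Now $\omega$ is exactly the angular velocity, in the variable $x$, of the rotation that takes the frame of $\chi_a$ to the frame of $\chi$. The curve at time zero, corner included, is therefore given by the continuous dependence of a linear differential equation on its coefficient. The same rotation is uniformly $\frac12$-H\"older in $x$, and interpolating this fact with i) gives iv). As for scattering, a single contraction gives both the wave operator and asymptotic completeness. Pointwise bounds on Fourier transforms play no part in it, and are checked afterwards, only to obtain admissibility.

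Several ingredients are due to Banica and Vega: the reduction to \eqref{NLS} \cite{BV1}; the study of its linear part as a differential equation in $s\xi^2$, and the use of $L^4L^\infty$ \cite{BV2}; the extraction of a limit rotation along a sequence of times, and the first integration by parts in the proof of ii) \cite{BV3}; the choice of the asymptotic state from the parallel frame of $\chi_0$, and the reflection that gives negative times \cite{BV4}. Apart from textbook facts, we quote only the Strichartz inequality and the above statement from \cite{GRV}, which defines $a$.

In \S\ref{sss} we prove two lemmas on ordinary differential equations. Theorem \ref{ivp} is proved in \S\ref{sivp} and Theorem \ref{cont} in \S\ref{scont}. The bound on the low Fourier modes is left to the Appendix.

\section{Self-similar solutions and the linearized equation}\label{sss}
Let $(T_a,N_a)(r)$ be the parallel frame of $\chi_a(1,r)$ with filament function $ae^{ir^2/4}$. Then $(T_a,N_a)(x/\sqrt t)$ solves \eqref{frame} with $\psi=\psi_a$. The next lemma is contained in \cite{GRV}; we include a direct proof.

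\begin{lemma}\label{Lss}
There are $B^\pm\in\mathbb C^3$ such that $(A^\pm,\Re B^\pm,\Im B^\pm)$ are positively oriented orthonormal bases and, for $\pm r>0$,
$$|T_a(r)-A^\pm|+\big||r|^{ia^2}N_a(r)-B^\pm\big|\leq\frac C{|r|}.$$
\end{lemma}
\begin{proof}
Only $|r|\geq1$ matters. Set
$$\tilde T=T_a+\frac{2a}r\,\Im\big(e^{-ir^2/4}N_a\big),\qquad
\tilde N=N_a-\frac{2ia}r\,e^{ir^2/4}\,T_a+\frac{a^2}{r^2}\,e^{ir^2/2}\,\overline{N_a}.$$
From $T_a'=a\Re(e^{-ir^2/4}N_a)$ and $N_a'=-ae^{ir^2/4}T_a$ we get
$$\tilde T'=\mathcal O(r^{-2}),\qquad\tilde N'=-\frac{ia^2}r\tilde N+\mathcal O(r^{-2}).$$
Hence $\tilde T$ and $|r|^{ia^2}\tilde N$ converge at $\pm\infty$ with rate $1/|r|$, and so do $T_a$ and $|r|^{ia^2}N_a$. The limits of $T_a$ are $A^\pm$, because $\chi_a(t,x)-\chi_a(t,0)=\int_0^xT_a(x'/\sqrt t)\,dx'$.
\end{proof}

If $u$ solves \eqref{NLS} with $Q$ removed, then $(\widehat{\Re u},\widehat{\Im u})$, as a function of $\lambda=s\xi^2$, solves
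\begin{equation}\label{ode}
z_1'=z_2,\qquad z_2'=\Big(\frac{a^2}\lambda-1\Big)z_1.
\end{equation}
Put $\Psi(\lambda)=\lambda-\frac{a^2}2\log\lambda$. We identify $\R^2$ with $\mathbb C$, so that $e^{\pm i\Psi}$ are rotation matrices.

\begin{lemma}\label{Lode}
The system \eqref{ode} has a real fundamental matrix $M$ such that for all $\lambda>0$,
$$\big|M(\lambda)^{\pm1}-e^{\mp i\Psi(\lambda)}\big|\leq C\log(1+1/\lambda).$$
\end{lemma}
\begin{proof}
For a real solution let $\zeta=e^{i\Psi}(z_1+iz_2)$ and $\beta=\frac{a^2}{4\lambda}e^{2i\Psi}$. The system reads $\zeta'=2i\beta\overline\zeta$, so
$$(\zeta-\beta\overline\zeta)'=(2i\beta-\beta')\overline\zeta+2i|\beta|^2\zeta.$$
For large $\lambda$ this is a real linear system for $\zeta-\beta\overline\zeta$ with coefficients $\mathcal O(\lambda^{-2})$. It therefore has a fundamental matrix $I+\mathcal O(1/\lambda)$, which gives $M=e^{-i\Psi}+\mathcal O(1/\lambda)$ at infinity. On $(0,1]$ the unknowns $z_1$ and $z_2-a^2z_1\log\lambda$ solve a linear system with integrable coefficients $\mathcal O(1+\log^2\lambda)$. They are thus bounded, and $|M|\leq C(1+|\log\lambda|)$. Finally, \eqref{ode} has zero trace, so $\det M=1$, and Cramer's rule transfers the estimate to $M^{-1}$.
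\end{proof}

Let $W(s)$ be the real-linear operator that multiplies $(\widehat{\Re f},\widehat{\Im f})(\xi)$ by $M(s\xi^2)$. Thus $W(s)f$ solves the linear part of \eqref{NLS}. Let $W_0(s)$ be the unitary Fourier multiplier with symbol $e^{-i\Psi(s\xi^2)}$. By Lemma \ref{Lode},
\begin{equation}\label{WW0}
\big|\big(W(s)^{\pm1}f-W_0(s)^{\pm1}f\big)^{\wedge}(\xi)\big|\leq C\log\Big(1+\frac1{s\xi^2}\Big)\big(|\hat f(\xi)|+|\hat f(-\xi)|\big).
\end{equation}
To absorb the logarithm we use the norms
$$\|f\|_{E_j}=\|\ell^j(1+\xi^4)\hat f\|_{L^2},\qquad\ell(\xi)=1+\log(1+\xi^{-2}),\qquad j=0,1,2.$$
Then $E_0=H^4$, and $W(s)^{\pm1}:E_{j+1}\to E_j$ is uniformly bounded and strongly continuous for $s\geq1$. We also have the bounded maps
\begin{equation}\label{emb}
X^\gamma\cap H^4\hookrightarrow E_2,\qquad L^{4/3}\cap H^4\hookrightarrow E_2,\qquad W(1)^{\pm1}:X^\gamma\cap H^4\to X^{\gamma'}\cap H^4,
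\end{equation}
where from now on $\gamma'=\frac12(\gamma+\frac14)$. The first and the third hold because $\gamma<\gamma'<\frac14$. The second follows from the Hausdorff--Young inequality and $\ell^2\in L^4(-1,1)$.

\section{Proof of Theorem \ref{ivp}}\label{sivp}

\subsection{Scattering for the Schr\"odinger equation}\label{sscat}
The Strichartz inequality \cite[Theorem 2.3.3]{Ca} states that if $w\in\mathcal C(I,L^2(\R))$ solves $iw_s+w_{yy}=F$ on an interval $I$, then
\begin{equation}\label{Str}
\|w\|_{L^4(I,L^\infty)}\leq C\big(\|w\|_{L^\infty(I,L^2)}+\|F\|_{L^1(I,L^2)}\big),
\end{equation}
with $C$ independent of $I$. Let $Z$ be the Banach space of the $u\in\mathcal C([1,\infty),H^4)$ for which
$$\|u\|_Z=\sup_{s\geq1}\|u(s)\|_{H^4}+\sup_{S\geq1}\|u\|_{L^4([S,2S],L^\infty)}<\infty.$$
Note that $\|uv\|_Z\leq C\|u\|_Z\|v\|_Z$.

\begin{prop}\label{Pscat}
There are $\eps_0,\rho\in(0,1)$, depending only on $a$, such that for $s_0\in\{1,\infty\}$ and $\|h_0\|_{E_1}\leq\eps\leq\eps_0$ the equation
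\begin{equation}\label{Duh}
u(s)=W(s)h(s),\qquad h(s)=h_0+\int_{s_0}^sW(\sigma)^{-1}\big[iQ(u(\sigma))\big]\frac{d\sigma}\sigma,
\end{equation}
has a unique solution with $\|u\|_Z\leq\rho$. It solves \eqref{NLS}, and $\|u\|_Z\leq C\eps$. There is $h_+\in E_1$, equal to $h_0$ if $s_0=\infty$, such that
\begin{equation}\label{scat}
\|h(s)-h_+\|_{E_1}\leq C\eps^2s^{-1/8},\qquad\lim_{s\to\infty}\|u(s)-W_0(s)h_+\|_{L^2}=0.
\end{equation}
Two such solutions with the same $h_+$ are equal.
\end{prop}
\begin{proof}
We use the product estimates
$$\|uv\|_{H^4}\leq C\big(\|u\|_{H^4}\|v\|_{L^\infty}+\|u\|_{L^\infty}\|v\|_{H^4}\big),\qquad\|uv\|_{L^{4/3}}\leq\|u\|_{L^2}\|v\|_{L^2}^{1/2}\|v\|_{L^\infty}^{1/2}.$$
H\"older's inequality in time on each interval $[2^kS,2^{k+1}S]$ gives, after summing in $k\geq0$,
\begin{equation}\label{bil}
\int_S^\infty\|uv\|_{L^{4/3}\cap H^4}\frac{ds}s\leq CS^{-1/8}\|u\|_Z\|v\|_Z,\qquad S\geq1.
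\end{equation}
This applies to each term of $Q$, since $Z$ is stable under products and conjugation.

For $\|u\|_Z\leq1$ define $h$ by the second formula in \eqref{Duh}, and let $w=\Phi(u)=Wh$. By \eqref{emb} and \eqref{bil}, $h$ is continuous and bounded by $C(\eps+\|u\|_Z^2)$ in $E_1$. The same is then true of $w$ in $H^4$. Moreover
$$iw_s+w_{yy}=-\frac1s\big(a^2\Re w+Q(u)\big),$$
and $\int_S^{2S}ds/s=\log2$. So \eqref{Str} gives the first of the estimates
$$\|\Phi(u)\|_Z\leq C(\eps+\|u\|_Z^2),\qquad\|\Phi(u)-\Phi(v)\|_Z\leq C(\|u\|_Z+\|v\|_Z)\|u-v\|_Z.$$
The second is obtained in the same way, and does not involve $h_0$. If we choose $\rho$ and then $\eps_0$ small, $\Phi$ is a contraction of the ball of radius $\rho$, and its fixed point satisfies $\|u\|_Z\leq C\eps$.

The first part of \eqref{scat} follows from \eqref{bil}. The second follows from the first, since $(W(s)-W_0(s))h_+\to0$ in $L^2$ by \eqref{WW0} and dominated convergence. Finally, two solutions with the same $h_+$ are fixed points of the map $\Phi$ with $(s_0,h_0)=(\infty,h_+)$, so they coincide.
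\end{proof}

We call these functions $u$ the \emph{small solutions}, and $h_+$ the \emph{asymptotic state} of $u$. Using \eqref{emb}, we choose $\eps_1(a,\gamma)$ so that $\|u_1\|_{X^\gamma\cap H^4}\leq\eps_1$ implies $\|W(1)^{-1}u_1\|_{E_1}\leq\eps_0$. Each such $u_1$ is then the value at $s=1$ of a small solution.

\subsection{The trace at time $t=0$}\label{strace}
Let $u$ be a small solution and let $\psi$ be given by \eqref{pc}. We recall Hasimoto's construction. Since $u\in\mathcal C([1,\infty),H^4)\cap\mathcal C^1([1,\infty),H^2)$, both $\psi$ and $\psi_x$ are $\mathcal C^1$ on $(0,1]\times\R$. Equation \eqref{NLSpsi} is the compatibility condition between \eqref{frame} and
$$T_t=\Im(\overline{\psi_x}N),\qquad N_t=-i\psi_xT+\frac i2\Big(|\psi|^2-\frac{a^2}t\Big)N.$$
Hence the two systems have a common solution, determined by the frame at $(t,x)=(1,0)$. As $T_t=\partial_x\Im(\overline\psi N)$, there is $\chi$ with
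$$\chi_x=T,\qquad\chi_t=\Im(\overline\psi N)=T\land T_x.$$
It is a regular solution of \eqref{BF} on $(0,1]$, which we say is \emph{associated} with $u$. It is determined by $u$ up to a rigid motion, that is, a rotation and a translation. The limit $\chi(0)$ exists, because
\begin{equation}\label{speed}
|\chi_t|=|\psi|\leq\frac C{\sqrt t},\qquad\text{and so}\qquad|\chi(t,x)-\chi(0,x)|\leq C\sqrt t.
\end{equation}

Next we parametrize the curves with corner $A^\pm$. Write $(A,B)(x)=(A^\pm,B^\pm)$ for $\pm x>0$, and let $[\omega]$ be the matrix of $V\mapsto\omega\land V$. For $g\in L^2(\R,\mathbb C)$ define $R_g:\R\to SO(3)$ and a curve $\Gamma_g$ by
$$\omega_g=\Im(gB),\qquad R_g'=R_g[\omega_g],\quad R_g(0)=I,\qquad\Gamma_g(x)=\int_0^xR_gA\,dx'.$$
This says that, on each half-line, $(R_gA,R_gB)$ is the parallel frame of $\Gamma_g$ that starts from $(A^\pm,B^\pm)$, and that $\overline g$ is the corresponding filament function. Conversely, consider a curve through the origin whose unit tangent $T_0$ satisfies $T_0(0^\pm)=A^\pm$ and has derivative in $L^2$ on each half-line. Its parallel frame starting from $(A^\pm,B^\pm)$ is obtained by solving the linear equation $N_0'=-(N_0\cdot T_0')T_0$. So this curve is $\Gamma_g$ for exactly one $g$, namely $\overline g=N_0\cdot T_0'$, and $|g|$ is its curvature.

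\begin{prop}\label{Ptrace}
Let $\chi$ be associated with a small solution with asymptotic state $h_+$, and set
\begin{equation}\label{defg}
g(x)=\frac{2^{-ia^2}}{\sqrt{4\pi i}}\;\widehat{h_+}\Big(\frac x2\Big).
\end{equation}
Then $\chi(0,x)=\chi(0,0)+\Theta\,\Gamma_g(x)$ for some $\Theta\in SO(3)$.
\end{prop}
\begin{proof}
Define $R(t,x)\in SO(3)$ by
\begin{equation}\label{defR}
T=R\,T_a,\qquad N=R\,N_a,
\end{equation}
where $T_a$ and $N_a$ are evaluated at $x/\sqrt t$. The two frames have angular velocities $\Im(\overline\psi N)=R\,\Im(\overline\psi N_a)$ and $\Im(\overline{\psi_a}N_a)$. Differentiating \eqref{defR} therefore gives
\begin{equation}\label{eqR}
R_x=R[\omega],\qquad\omega=\Im(qN_a),\qquad q=\overline\psi-\overline{\psi_a}=\frac{e^{-ix^2/4t}}{\sqrt t}\,u\Big(\frac1t,\frac xt\Big).
\end{equation}

We claim that $\omega(t)\to\omega_g$ in $L^2$ as $t\to0$. Let $\hat f=|\xi|^{ia^2}\widehat{h_+}$, so that $W_0(s)h_+=s^{ia^2/2}e^{is\partial_y^2}f$. The formula for the kernel of the free group gives, with $s=1/t$,
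$$\frac{e^{-ix^2/4t}}{\sqrt t}\,\big(e^{is\partial_y^2}f\big)\Big(\frac xt\Big)=\frac1{\sqrt{4\pi i}}\,\big(e^{ity^2/4}f\big)^{\wedge}\Big(\frac x2\Big),$$
and the right-hand side tends to $|x|^{ia^2}g(x)$ in $L^2$. The map $u(1/t)\mapsto q(t)$ is an isometry of $L^2$, so \eqref{scat} yields
$$\big\|q(t)-|x/\sqrt t|^{ia^2}g\big\|_{L^2}\to0.$$
By Lemma \ref{Lss}, $|x/\sqrt t|^{ia^2}N_a(x/\sqrt t)$ is bounded and tends to $B(x)$ for $x\neq0$. The claim follows by dominated convergence.

Since $(RR_g^{-1})_x=R[\omega-\omega_g]R_g^{-1}$, we obtain
$$|R(t,x)-R(t,0)R_g(x)|\leq|x|^{1/2}\,\|\omega(t)-\omega_g\|_{L^2}\to0.$$
Choose $t_n\to0$ such that $R(t_n,0)$ converges to some $\Theta\in SO(3)$. By \eqref{defR} and Lemma \ref{Lss}, $T(t_n,x)\to\Theta R_g(x)A(x)$ for $x\neq0$. It remains to integrate in $x$.
\end{proof}

\subsection{Existence, and continuation through time $t=0$}\label{sex}
Write the curve of Theorem \ref{ivp} as $\chi_0=\Gamma_g$, and define $h_+$ by \eqref{defg}. Since $|g|=c$, the function $h_+$ is small in $X^\gamma\cap H^4$, hence in $E_1$. Proposition \ref{Pscat} with $s_0=\infty$ gives a small solution $u$ with this asymptotic state. By Proposition \ref{Ptrace}, one of the solutions $\chi$ associated with $u$ satisfies $\chi(0)=\chi_0$. By \eqref{scat} and Lemma \ref{Llow} of the Appendix, $h(1)$ is small in $X^\gamma\cap H^4$. Then $u(1)=W(1)h(1)$ is small in $X^{\gamma'}\cap H^4$ by \eqref{emb}, so $\chi(1)$ is admissible.

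The reversed curve $\chi_0(-x)$ has tangents $-A^\mp$ at $0^\pm$. The angle is unchanged, so this curve satisfies the hypotheses with the same $a$. Let $\check\chi$ be its evolution for $t\geq0$. As \eqref{BF} is invariant under $(t,x)\mapsto(-t,-x)$, we extend the solution by $\chi(t,x)=\check\chi(-t,-x)$ for $t<0$. By the same symmetry, it is enough to prove uniqueness and the estimates for $t>0$.

\subsection{Uniqueness of the solution}\label{suniq}
To see that a second solution must come from \eqref{NLS}, we use an energy estimate for the distance between two Schr\"odinger maps. Estimates of this kind appear in \cite{McG}, \cite{JS} and \cite{SW}.

\begin{lemma}\label{Luniq}
Two regular solutions $\chi$ and $\chi^\star$ of \eqref{BF} on $(0,1]$ that agree at $t=1$ are equal.
\end{lemma}
\begin{proof}
Fix $t_0>0$, let $K$ bound both curvatures on $[t_0,1]$, and put $D=T^\star-T$. From \eqref{SM},
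$$-\tfrac12\partial_t|D|^2=\partial_t(T\cdot T^\star)=\partial_x\det(T,D,D_x)+\det(D,T_x,T^\star_x).$$
The components along $T$ of $D$, $T_x$ and $T_x^\star$ are $-\frac12|D|^2$, $0$ and $-D\cdot T^\star_x$. Hence the last determinant is at most $\frac32K^2|D|^2$ in absolute value. Also $|\det(T,D,D_x)|\leq2K|D|$. Let $m_L(t)=\int e^{-|x|/L}|D|^2dx$. Integrating by parts, and using $4K|D|/L\leq K^2|D|^2+4/L^2$, we get
$$m_L(t)\leq\int_t^1\Big(4K^2m_L(t')+\frac8L\Big)dt',\qquad t_0\leq t\leq1.$$
By Gronwall's lemma $m_L(t)\to0$ as $L\to\infty$. So $D=0$, and then $\chi_t=\chi_t^\star$.
\end{proof}

Let $\chi^\star$ be any solution as in Theorem \ref{ivp}. Since $\chi^\star(1)$ is admissible, it has a filament function $(a+\overline{u^\star}(1,x))e^{ix^2/4}$ with $u^\star$ a small solution. One of the solutions associated with $u^\star$ equals $\chi^\star$ at $t=1$, hence on $(0,1]$ by Lemma \ref{Luniq}. Proposition \ref{Ptrace} gives
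$$\Gamma_g=\chi_0=\Theta\,\Gamma_{g^\star},$$
where $g^\star$ corresponds by \eqref{defg} to the asymptotic state of $u^\star$. Comparing the tangents at $0^\pm$ we find $\Theta A^\pm=A^\pm$. These two vectors are linearly independent, so $\Theta=I$. It follows that $g^\star=g$, and $u^\star=u$ by Proposition \ref{Pscat}. Thus $\chi^\star$ is the image of $\chi$ under a rigid motion. This motion fixes every point of $\chi_0$, which is not contained in a line, so it is the identity.

\subsection{Properties of the solution}\label{sprop}
Estimate \eqref{speed} gives i) and $\chi\in\mathcal C([-1,1],Lip)$. It also shows that $\chi$ is absolutely continuous in $t\in[-1,1]$, with derivative $T\land T_x=\mathcal O(|t|^{-1/2})$. This proves iii). Integrating $\chi_x\phi_t$ by parts in $x$ and then in $t$ proves v). In the rest of the proof we take $x>0$, the case $x<0$ being the same.

We prove iv). Equation \eqref{SM} is the derivative of \eqref{BF}. In \eqref{eqR} we have $\|\omega(t)\|_{L^2}=\|u(1/t)\|_{L^2}\leq C$, so $|R(t,x')-R(t,x)|\leq C|x'-x|^{1/2}$. By \eqref{defR}, Lemma \ref{Lss} and $c\in L^2$, for $x\leq x'\leq x+d$ we have
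$$|T(t,x')-T(t,x)|\leq C\Big(\sqrt d+\frac{\sqrt t}x\Big),\qquad|T_0(x')-T_0(x)|\leq C\sqrt d.$$
By i), the mean value of $T(t)-T_0$ on $[x,x+d]$ is $\mathcal O(\sqrt t/d)$. Therefore
$$|T(t,x)-T_0(x)|\leq C\Big(\frac{\sqrt t}d+\sqrt d+\frac{\sqrt t}x\Big),$$
and we take $d=t^{1/3}$.

For ii) we may assume $x\geq1$. Let $\psi_k=(x+2it\partial_x)^k\psi$. By \eqref{pc}, for $k=1,2$ we have $|\psi_k|=2^kt^{-1/2}|\partial_y^ku(1/t,x/t)|$, so
\begin{equation}\label{psik}
|\psi|+|\psi_1|\leq\frac C{\sqrt t},\qquad\|\psi_1(t)\|_{L^2}+\|\psi_2(t)\|_{L^2}\leq C.
\end{equation}
From $N_x=-\psi T$ we get the identity
$$x\,\overline{\psi_k}N=\overline{\psi_{k+1}}N+2it\,\partial_x(\overline{\psi_k}N)+2it\,\overline{\psi_k}\,\psi\,T.$$
Its real part for $k=0$ is
\begin{equation}\label{scaling}
xT_x=\Re(\overline{\psi_1}N)-2t\,T_t.
\end{equation}
Inserting the identity for $k=1$ gives
$$T_x=-\frac2x\,\partial_x(t\chi_t)+\frac1{x^2}\,\Re\Big(2i\,\partial_x(t\overline{\psi_1}N)+\overline{\psi_2}N+2it\,\overline{\psi_1}\,\psi\,T\Big).$$
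By \eqref{psik}, the two differentiated quantities are bounded, and the last two terms in the bracket are bounded in $L^2$. We integrate the former by parts and apply the Cauchy--Schwarz inequality to the latter. This yields $|T(t,x')-T(t,x)|\leq C/x$ for $x'\geq x$. Hence $T(t)$ has a limit $T^{+\infty}$ at $+\infty$, and $|T-T^{+\infty}|\leq C/x$. By i), $T^{+\infty}=\lim_{x\to+\infty}\chi_0(x)/x$, so the limit is the same for all times, of either sign. The bound extends to $t=0$ by iv).

Finally, \eqref{scaling} gives
$$\chi_t=(T-T^{+\infty})\land T_x+\frac1x\,T^{+\infty}\land\Big(\Re(\overline{\psi_1}N)+2T-2\,\partial_t(tT)\Big).$$
In view of \eqref{psik}, this means that
$$\Big|\partial_t\Big(\chi+\frac{2t}x\,T^{+\infty}\land T\Big)\Big|\leq\frac C{x\sqrt t}.$$
Integrating from $0$ to $t$ gives the first bound in ii). This ends the proof of Theorem \ref{ivp}.

\section{Proof of Theorem \ref{cont}}\label{scont}
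Let $u$ be the small solution with $s_0=1$ and $h_0=W(1)^{-1}u_1$, and let $\chi$ be the associated solution with $\chi(1)=\chi_1$. By \eqref{emb}, $h_0$ is small in $X^{\gamma'}\cap H^4$. By \eqref{scat} and Lemma \ref{Llow}, so is $h_+$. Proposition \ref{Ptrace} shows that, after a rigid motion, $\chi(0)=\Gamma_g$ with $g$ given by \eqref{defg}. This curve has the corner of $\chi_a(0)$ and curvature $|g|$, so Theorem \ref{ivp} applies to it with exponent $\gamma'$. By \S\ref{suniq}, the resulting solution on $[-1,1]$ coincides with $\chi$ for $t>0$. Any other solution as in Theorem \ref{cont} agrees with it for $t\geq0$ by Lemma \ref{Luniq} and continuity, and then for $t<0$ by Theorem \ref{ivp}.

\section{Appendix: the low Fourier modes}

\begin{lemma}\label{Llow}
Let $0<\gamma<\frac14$. If in Proposition \ref{Pscat} we also have $\|h_0\|_{X^\gamma}\leq\eps$, then
$$\|h(1)\|_{X^\gamma}+\|h_+\|_{X^\gamma}\leq C\eps.$$
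\end{lemma}
\begin{proof}
Fix $0<\delta<\min\{\gamma,\frac14-\gamma\}$, so that $\delta<\frac18$. One of $h(1)$ and $h_+$ is $h_0$, and $h_+-h(1)$ is the limit in $L^2$, as $S\to\infty$, of
$$I_S=\int_1^SW(s)^{-1}\big[iQ(u(s))\big]\frac{ds}s.$$
It is therefore enough to show that $|\widehat{I_S}(\xi)|\leq C\eps^2|\xi|^{-2\delta}$ for $|\xi|\leq1$, uniformly in $S$.

We have $|\xi|^{-2\delta-2\gamma}\in L^2(-1,1)$ and $|\xi|^{-2\delta}\ell\in L^4(-1,1)$. So the hypothesis on $h_0$, together with \eqref{WW0}, \eqref{bil} and the Hausdorff--Young inequality, gives
\begin{equation}\label{hdelta}
\big\|(1+|\xi|^{-2\delta})\widehat{h_+}\big\|_{L^2}\leq C\eps.
\end{equation}
Let $w(s)=W_0(s)h_+$. Since $\log(1+1/\lambda)\leq C\lambda^{-\delta}$, it follows from \eqref{WW0}, \eqref{scat} and \eqref{hdelta} that $\|u(s)-w(s)\|_{L^2}\leq C\eps s^{-\delta}$. Hence, with $Q_2(w)=\frac a2w^2+a|w|^2$,
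$$\|Q(u)\|_{L^1}\leq C\eps^2,\qquad\|Q(u)-Q_2(w)\|_{L^1}\leq C\eps^2\big(s^{-\delta}+\|u(s)\|_{L^\infty}\big).$$
By the first bound and \eqref{WW0}, replacing $W^{-1}$ by $W_0^{-1}$ changes $\widehat{I_S}(\xi)$ by at most $C\eps^2|\xi|^{-2\delta}$. By the second bound and $\|u\|_Z\leq1$, replacing next $Q(u)$ by $Q_2(w)$ changes it by at most $C\eps^2$. We are left with
$$\int_1^Se^{i\Psi(s\xi^2)}\,\widehat{Q_2(w)}(s,\xi)\,\frac{ds}s.$$
Write the Fourier transforms of $w\cdot w$ and $\overline w\cdot w$ as convolutions, the first factor having frequency $\eta$, and integrate in $s$ first. Up to factors of modulus one, the integrals in $s$ are
$$\int_1^Se^{i\mu s}s^{\pm ia^2/2}\,\frac{ds}s,\qquad\text{with }\mu=2\eta(\xi-\eta)\text{ for }w^2,\quad\mu=2\xi\eta\text{ for }|w|^2.$$
Integrating by parts where $s>1/|\mu|$ bounds them by $C\log(1+1/|\mu|)\leq C|\mu|^{-2\delta}$. So what is left is at most
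$$C\int|\eta|^{-2\delta}\Big(|\xi-\eta|^{-2\delta}|\widehat{h_+}(\eta)|+|\xi|^{-2\delta}|\widehat{h_+}(-\eta)|\Big)|\widehat{h_+}(\xi-\eta)|\,d\eta\leq C\eps^2|\xi|^{-2\delta},$$
by the Cauchy--Schwarz inequality and \eqref{hdelta}.
\end{proof}

\end{document}
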